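\documentclass{elsart}
\usepackage{amssymb,amsmath}

\begin{document}

\begin{frontmatter}

\title{Classification of the explicit travelling wave solutions of the
generalized Benjamin-Bona-Mahony equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer power $n\geq1$, the travelling waves of the generalized
Benjamin-Bona-Mahony equation that can be written by means of meromorphic
functions, radicals and quadratures are determined. Besides the known
solutions there are exactly two further families, one for $n=3$ and one for
$n=4$. The first gives a real smooth periodic wave for each speed
$c\neq0,1$. It is also proved that, for $n=3,4$, infinitely many other
periodic waves are algebraic functions of elliptic functions.\\
Pacs: 05.45.Yv, 02.30.Hq, 02.30.Jr
\end{abstract}

\end{frontmatter}

\section{Introduction}
We consider the generalized Benjamin-Bona-Mahony (BBM) equation
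\begin{equation}\label{gb}
u_t+u_x+a\,u^n u_x+u_{xxt}=0,
\end{equation}
with $a\neq0$ and $n$ a positive integer. It extends the long wave model of
\cite{benjamin}, where $n=1$. Its travelling waves depend on the speed and on
two integration constants, $C$ and $D$. After the work of Wazwaz
\cite{wazwaz} and Nickel \cite{nickel}, Est\'evez, Kuru, Negro and Nieto
\cite{eknn} combined a factorization with power substitutions, and obtained
these waves in three situations: $n=1,2$; any $n$ with $C=D=0$; and $n=4$
with $D=0$. Elliptic function methods have since been applied to this and to
related equations \cite{liu,belobo,salas}. The generalized Korteweg-de Vries
equation leads to the same ordinary differential equation (ODE), and its
solitary waves and kinks on a nonzero background are described in
\cite{anco}. For general constants the ODE defines a hyperelliptic integral,
whose inversion by sigma functions requires an implicit restriction to the
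theta divisor \cite{enolski}.

These methods do not tell whether other explicit waves exist. There is a
general theory of first order ODEs that reduce to elementary or elliptic
ones \cite{npt,krs}, but it does not list the parameters for which a given
family reduces. The closest classification known to us is that of Pillai
\cite{pillai}, who uses primitive groups containing a cycle to decide
solvability by radicals for a different family of oscillators, with
elementary time integral.

Our purpose is to settle the question for Eq.~(\ref{gb}), for all $n$ and all
values of the constants. We will prove that the list of \cite{eknn} becomes
complete when exactly two families are added to it. Both have $CD\neq0$ and,
as far as we know, they are new solutions of (\ref{gb}). They are instances
of the fourth degree reduction of hyperelliptic integrals, which goes back to
Bolza \cite{bolza}. Our tools are the topological Galois theory of Khovanskii
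\cite{khov} and the study of rational functions through solvable primitive
groups, an idea due to Ritt \cite{ritt}.

The plan is the following. In section 2 we show that every explicit wave
comes from a rational substitution, and we state the classification. Section
3 proves that no other case occurs. In section 4 we construct the new
solutions, and we show that infinitely many more appear for $n=3,4$ if
arbitrary algebraic functions are admitted. Section 5 contains the
conclusions. The results on monodromy groups that we quote are stated in the
Appendix.

\section{Explicit travelling waves of the generalized BBM equation}
\subsection{The travelling wave equation}
Let $c\neq0$ and put
\begin{equation}\label{lt}
u(x,t)=\left(\frac{c\,(n+1)}{a}\right)^{1/n}W,\qquad
\theta=x-c\,t,\qquad k=\frac{1-c}{c},
\end{equation}
where $W$ is a nonconstant function of $\theta$. Two integrations of
(\ref{gb}) give, in the notation of \cite{eknn},
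\begin{equation}\label{fu}
\left(\frac{dW}{d\theta}\right)^2=\frac{2\,W^{n+2}}{n+2}+k\,W^2+2D\,W+C .
\end{equation}
In the variable $s=\sqrt{2/(n+2)}\,\theta$ this reads
\begin{equation}\label{ode}
\left(\frac{dW}{ds}\right)^2=P(W),\qquad P(z)=z^{n+2}+A\,z^2+B\,z+E,
\end{equation}
with $(A,B,E)=\frac{n+2}{2}\,(k,2D,C)$. The scaling
$W(s)\to\lambda W(\lambda^{n/2}s)$ acts by
\begin{equation}\label{sc}
(A,B,E)\to(\lambda^nA,\lambda^{n+1}B,\lambda^{n+2}E).
\end{equation}
All the quantities may be complex. Thus we also cover the equation with the
term $-u_{xxt}$, for which $\theta$ is replaced by $i\theta$.

We call a function \emph{explicit} if it is obtained from the elementary
functions by a finite number of compositions, differentiations, integrations
and substitutions into functions meromorphic on some $\mathbb C^r$. This
allows arithmetic operations, radicals, elliptic functions and integrals, and
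theta functions of any genus. It does not allow the inversion of a function.
Every explicit function has a solvable monodromy group (see the Appendix).

\subsection{Finiteness of the number of branches}
We first show that \emph{an explicit solution of (\ref{ode}) has finitely
many branches}. We assume $n\geq3$, since otherwise $W$ is meromorphic.

Let $X$ be the compact Riemann surface of $y=\sqrt{P(z)}$, and let
$\omega=dz/y$. (If $P$ is a square, $X$ is the sphere and we take the sign
with $y=dW/ds$.) The poles of $\omega$ lie above the multiple roots of $P$;
removing them we get a surface $X_0$. The zeros of $\omega$ lie above
$z=\infty$. There is one, of order $n-1$, for odd $n$, and there are at most
two, of order $n/2-1$, for even $n$.

Let $\Lambda\subset\mathbb C$ be the group of periods of $\omega$ on $X_0$.
Let $Y$ be the connected covering of $X_0$, with group $\Lambda$, on which
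the inverse function $s=\int\omega$ of $W$ is single-valued. The points of
$Y$ with $z\neq\infty$ are the germs of $W$. Those with $z=\infty$ will be
called branch points. They form a closed discrete subset of $Y$, whose image
under $s$ is a countable, possibly dense, set $\Sigma$. By Cauchy's theorem
for $W''=P'(W)/2$, the continuation of a germ along a path can stop only if
$W\to\infty$, that is, at a branch point.

Choose $s_0\notin\Sigma$ not collinear with two points of $\Sigma$. Let $F$
be the set of germs at $s_0$, and $M$ the monodromy group acting on $F$. For
$\sigma\in\Sigma$, continue a germ along the segment from $s_0$ to a point
near $\sigma$, around a small circle centred at $\sigma$, and back. For each
germ the result is independent of the radius once this is small enough, and
so we get a permutation $g_\sigma$ of $F$. It moves only the germs that reach
a branch point at $\sigma$, and there are at most $n$ of them.

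Let $N$ be the group generated by the $g_\sigma$. Since arbitrarily small
circles avoid $\Sigma$, each element of $N$ agrees on any finite subset of
$F$ with an element of $M$. Therefore every commutator identity of $M$ holds
in $N$, and $N$ is solvable.

The group $N$ is also transitive. Indeed, continue any germ $q$ along the
segment from $s(q)$ to $s_0$. The lifted path meets at most one branch point.
If it does, we pass it on either side, and the two results differ by some
$g_\sigma^{\pm1}$. Thus $q$ determines an orbit of $N$. The lifted path is
compact and the branch points are isolated in $Y$, so the germs near $q$ lead
to one of the same results. The orbit is then a locally constant function of
$q$. It is constant, because $Y$ without the branch points is connected.

Suppose now that $F$ is infinite. We use a standard argument on finitary
groups \cite{dm}. The abelian group $N/N'$, where $N'$ is the commutator
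subgroup, permutes the orbits of $N'$ transitively. Hence an element that
fixes one of these orbits fixes all of them. But every element of $N$ has
fixed points, since it moves finitely many germs. So there is only one orbit,
and $N'$ is transitive. Repeating the argument, all the derived subgroups are
transitive, which contradicts solvability. Hence $F$ is finite.

\subsection{Reduction by a rational substitution}\label{red}
Take a small disc of $Y$ around a point of $F$. Its translates by $\Lambda$
are disjoint, and those given by small periods contain a point of $F$. As $F$
is finite, $\Lambda$ is discrete. According to whether $\Lambda$ is zero,
$\ell\,\mathbb Z$, or a lattice, put
\[
\Phi(s)=s^2,\qquad \Phi(s)=\cos(2\pi s/\ell),\qquad \Phi(s)=\wp(s;\Lambda).
\]
In each case $\Phi'^2=Q(\Phi)$, with $Q$ a polynomial of degree at most
three.

For any constant $s_*$, the function $\Phi(s-s_*)$ is meromorphic on $X_0$,
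and it takes each value outside a countable set at most $2|F|$ times. By
Picard's theorem it is meromorphic on $X$. If $P$ is not a square, the
involution $y\to-y$ reverses $\omega$, so it acts as $s\to2s_*-s$ modulo
$\Lambda$ for a suitable $s_*$. As $\Phi$ is even, we obtain in all cases a
nonconstant rational function $R$ with
\begin{equation}\label{R}
R(W(s))=\Phi(s-s_*),\qquad P\,R'^2=Q(R).
\end{equation}
The degree of $R$ is at least two, since otherwise $\deg P\leq4$. The inverse
of $R$ is $W(s_*+\int d\Phi/\sqrt{Q(\Phi)})$, which is explicit.

Write $R=R_1\circ S$, where $S$ has degree $d\geq2$ and is not a composition
of rational functions of lower degree. The inverse of $S$ is also explicit,
so its monodromy group $G$ is solvable and primitive of degree $d$. After a
M\"obius transformation of the values of $S$, we have $S\sim z^e$ at
infinity, with $e\geq1$. Then
\begin{equation}\label{S}
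P\,S'^2=P_1(S),
\end{equation}
where $P_1=Q(R_1)/R_1'^2$. Every finite value of $S$ is taken at a finite
point, where the left hand side is finite. Hence $P_1$ is a polynomial, and
the behaviour at infinity gives
\begin{equation}\label{P1}
P_1(S)=e^2S^{m+2}+\cdots,\qquad n=e\,m .
\end{equation}

The analysis of (\ref{S}) leads to our main result. \emph{A nonconstant
solution of Eq.~(\ref{fu}) is explicit if and only if one of the following
conditions holds, where $\lambda\neq0$ is a complex constant:}
\begin{enumerate}
\item[(i)] $n=1$ or $n=2$.
\item[(ii)] $C=D=0$.
\item[(iii)] $n=4$ and $D=0$.
\item[(iv)] $n=3$ and
$(k,D,C)=\frac15\,(272\,\lambda^3,\;132\,\lambda^4,\;-1248\,\lambda^5)$.
\item[(v)] $n=4$ and
$(k,D,C)=\frac13\,(11\,\lambda^4,\;-7\,\lambda^5,\;13\,\lambda^6)$.
\end{enumerate}
The first three cases are those of \cite{eknn}. Up to the scaling (\ref{sc}),
the last two correspond to
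\begin{eqnarray}
P(z)&=&z^5+136\,z^2+132\,z-624,\label{p3}\\
P(z)&=&z^6+11\,z^2-14\,z+13.\label{p4}
\end{eqnarray}
Necessity is proved in section 3 and sufficiency in section 4.

\section{Determination of the substitutions}
We argue by induction on $n$, so let $n\geq3$ and let $W$ be explicit. The
missing powers in $P$ strongly restrict $S$. Define $\xi\sim z^e$ by
$\int_z^\infty dz/\sqrt P=(2/n)\,\xi^{-m/2}$. Term by term integration gives
\begin{equation}\label{xi}
\xi=z^e\left(1+\frac{eA}{3n}\,z^{-n}+\frac{eB}{3n+2}\,z^{-n-1}
+\frac{eE}{3n+4}\,z^{-n-2}+O(z^{-2n})\right).
\end{equation}
By (\ref{S}) and (\ref{P1}), the same integral is $(2/n)\,S^{-m/2}$ times a
power series in $1/S$ with constant term one. Therefore
\begin{equation}\label{Sxi}
S=\xi+c_0+c_1\,\xi^{-1}+c_2\,\xi^{-2}+\cdots .
\end{equation}
Subtracting a constant, we may assume that the polynomial part of $S$ is
$z^e$.

Let $f=d-e$ be the number of finite poles of $S$, counted with multiplicity.
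If one of them has order $j$, and $P$ vanishes there to order $\nu\geq0$,
then (\ref{S}) gives $j\,m=2-\nu$. So there are three possibilities: $f=0$;
$m=1$ with finite poles of order at most two; and $m=2$ with simple finite
poles. We denote by $g\in G$ the monodromy around $S=\infty$, whose cycle
lengths are the orders of the poles of $S$, including the one at infinity.

\subsection{Case $f=0$}
Here $S=z^e$ with $e\geq2$, and (\ref{S}) says that $z^{2e-2}P(z)$ is a
polynomial in $z^e$. Hence $B=0$, and either $E=0$, which is (ii), or $e=2$.
If $E\neq0$, then $n$ is even and the explicit function $V(s)=W(s/2)^2$
satisfies
\[
\left(\frac{dV}{ds}\right)^2=V^{n/2+2}+A\,V^2+E\,V .
\]
This is Eq.~(\ref{ode}) with exponent $n/2$, a nonzero linear term and no
constant term. It belongs to none of the cases (ii)--(v). By induction
$n/2\leq2$, and we get (iii).

\subsection{Case $f>0$, $m=1$}
Now $e=n$ and $d=n+f$. The permutation $g^2$ fixes exactly $f$ points. By the
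Appendix, $f$ and $d$ are powers of the same prime, so $f$ divides $n$. From
(\ref{xi}) and (\ref{Sxi}) we have
\begin{equation}\label{De}
\begin{gathered}
\Delta(z)\equiv S-z^n-\frac{\beta}{z}-\frac{\gamma}{z^2}=O(z^{-n}),\\
\beta=\frac{nB}{3n+2},\qquad\gamma=\frac{nE}{3n+4}.
\end{gathered}
\end{equation}

Suppose that $\Delta$ vanishes identically. If $\gamma=0$, then
$S=z^n+\beta/z$ has $n+1\geq4$ distinct finite critical values. By (\ref{S})
they are roots of the cubic $P_1$, which is impossible. If $\gamma\neq0$, the
coefficient of $z^{-6}$ in (\ref{S}) gives $4E=n^2\gamma$, that is,
$(n-4)(n+2)^2=0$. Then $d=6$, which is not a prime power.

Thus $\Delta$ is a nonzero rational function with at most $f+2$ poles and a
zero of order at least $n$. Hence $n\leq f+2$. Since $f$ divides $n$, either
$f=n$, or $(n,f)=(4,2)$, or $(n,f)=(3,1)$. If $f=n$, then $g^2$ fixes half of
the points, so $g^4=1$. This forces $n=4$ and $d=8$ with $g$ of order four,
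which is excluded in the Appendix. The second possibility gives $d=6$ again.
We are left with
\[
n=3,\qquad S=z^3+\frac{\rho}{z-b},\qquad \rho\neq0 .
\]
Eq.~(\ref{De}) gives $B=11\rho/3$ and $E=13\rho\,b/3$, and the coefficient of
$z^6$ in (\ref{S}) at infinity gives $P_1=9S^3+9A\,S^2+\cdots$. The terms
$(z-b)^{-3}$ and $(z-b)^{-2}$ of (\ref{S}) at the pole are then
\[
5b^4+2A\,b+B=9\rho,\qquad 10\,b^3+A=27\,b^3+9A .
\]
Their solution is $A=-17b^3/8$, $\rho=9b^4/64$. With $b=-4\lambda$ we get
$(A,B,E)=(136\lambda^3,132\lambda^4,-624\lambda^5)$, which is (iv).

\subsection{Case $f>0$, $m=2$}
In this case $n=2e$ with $e\geq2$, and $g$ is an $e$-cycle with $f$ fixed
points. Let $\zeta=\exp(2\pi i/e)$ and consider
\[
\Delta(z)=\frac{S(\zeta z)-S(z)}{z}.
\]
This function is not zero, because otherwise $S$ would be a composite
function of $z^e$. It has at most $2f$ poles: at $z=0$ the numerator either
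vanishes, or its two terms share a simple pole. By (\ref{xi}) and
(\ref{Sxi}), $\Delta=O(z^{-e-2})$. Hence $e+2\leq2f$, and $d<3f$. By the
Appendix, $g$ is an involution that fixes half of the points. Thus $e=f=2$
and $n=4$.

The coefficients of $z^{-1}$, $z^{-3}$, $z^{-5}$ in (\ref{Sxi}) are now $0$,
$B/7$, $0$. Therefore
\[
S=z^2+\frac{\rho}{z^2-\alpha z+\beta},\qquad B=7\rho\,\alpha,\qquad
\alpha^3=2\alpha\beta ,
\]
with $\rho\neq0$. Since $S$ is not even, $\alpha\neq0$, and the scaling
(\ref{sc}) allows us to take $\alpha=\beta=2$. The coefficient of $z^6$ in
(\ref{S}) at infinity shows that $P_1=4S^4+\cdots$ has no cubic term. Near
the poles $z_\pm=1\pm i$ we have
\[
S=\frac{r_\pm}{z-z_\pm}+t_\pm+O(z-z_\pm),\qquad
r_\pm=\mp\frac{i\rho}{2},\qquad t_\pm=\frac{\rho}{4}\pm2i .
\]
The two leading terms of (\ref{S}) there give $P(z_\pm)=4r_\pm^2$ and
$P'(z_\pm)=16\,r_\pm t_\pm$. The second condition reads
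\[
(2A-24)(1\pm i)+14\rho=16\rho\mp2i\rho^2
\]
for both signs, so $2A-24=2\rho=-2\rho^2$. Hence $\rho=-1$, $A=11$ and
$B=-14$. The first condition then gives $E=13$. This is (v), and the proof of
necessity is complete.

\section{Solutions of the generalized BBM equation}
In the cases (i), (ii) and (iii), the functions $\varphi=W$, $W^n$ and $W^2$,
respectively, satisfy an equation $\varphi'^2=Q(\varphi)$ with
$\deg Q\leq4$. So $\varphi$ is meromorphic and $W$ is explicit \cite{eknn}.
We now solve the other two cases.

\subsection{The new solution for $n=3$}
In case (iv) we have $\lambda^3=5k/272$. With $W=\lambda v$, Eqs.~(\ref{lt})
and (\ref{fu}) become
\begin{equation}\label{u3}
u=\left(\frac{5\,(1-c)}{68\,a}\right)^{1/3}v,\qquad
\left(\frac{dv}{d\theta}\right)^2=\frac{k}{136}\,P(v),
\end{equation}
where $P$ is given by (\ref{p3}). Put
\begin{equation}\label{f3}
\varphi=S(v)-8=\frac{(v^2+2v-2)^2}{v+4}.
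\end{equation}
Direct expansion gives the identities
\begin{gather*}
\frac{d\varphi}{dv}=\frac{3\,(v^2+2v-2)(v^2+6v+6)}{(v+4)^2},\\
\varphi^2+160\,\varphi-512=\frac{(v^2+6v+6)^2\,P(v)}{(v+4)^3}.
\end{gather*}
Hence the ODE in (\ref{u3}) is equivalent to
\begin{equation}\label{e3}
\left(\frac{d\varphi}{d\theta}\right)^2=
\frac{9k}{136}\,\varphi\,(\varphi^2+160\,\varphi-512).
\end{equation}
Thus $\varphi$ is an elliptic function, and $v$ is obtained from it by
radicals, because (\ref{f3}) is a quartic equation.

The real roots of (\ref{p3}) are simple. They are $-4<v_-<v_+$, with
\[
v_\pm=1-\sqrt3\pm2\sqrt{2\sqrt3-2},\qquad \varphi(v_\pm)=48\sqrt3-80 .
\]
So, for real $a$ and each real $c\neq0,1$, the solution with $v(0)=v_-$ is a
real smooth periodic wave. Let
\[
\kappa^2=\frac{27\sqrt3}{17}\,|k|,\qquad \mu=\frac12-\frac{5\sqrt3}{18},
\]
and let ${\rm cn}(\cdot\,|\,\mu)$ be the Jacobi function of parameter $\mu$.
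For $c>1$ or $c<0$, the wave oscillates between $v_-$ and $v_+$, and
\begin{equation}\label{s3a}
\frac{(v^2+2v-2)^2}{v+4}=(48\sqrt3-80)\;
{\rm cn}^2\big(\kappa\,(x-c\,t)\,|\,\mu\big).
\end{equation}
For $0<c<1$, it oscillates between $-4$ and $v_-$, and
\begin{equation}\label{s3b}
\frac{v+4}{(v^2+2v-2)^2}=
\frac{{\rm cn}^2\big(\kappa\,(x-c\,t)\,|\,1-\mu\big)}{48\sqrt3-80}.
\end{equation}

\subsection{The new solution for $n=4$}
In case (v) we have $\lambda^4=3k/11$, and
\begin{equation}\label{u4}
u=\left(\frac{15\,(1-c)}{11\,a}\right)^{1/4}v,\qquad
\left(\frac{dv}{d\theta}\right)^2=\frac{k}{11}\,P(v),
\end{equation}
where $P$ is given by (\ref{p4}). The function
$\varphi=S(v)+1=(v^2-v+1)^2/(v^2-2v+2)$ satisfies
\begin{gather*}
\frac{d\varphi}{dv}=\frac{2\,(v^2-v+1)(v^3-3v^2+4v-1)}{(v^2-2v+2)^2},\\
\varphi^3-4\varphi^2+23\,\varphi-9=
\frac{(v^3-3v^2+4v-1)^2\,P(v)}{(v^2-2v+2)^3}.
\end{gather*}
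Therefore
\begin{equation}\label{e4}
\left(\frac{d\varphi}{d\theta}\right)^2=
\frac{4k}{11}\,\varphi\,(\varphi^3-4\varphi^2+23\,\varphi-9).
\end{equation}
The change $9/\varphi=23/3-\wp$ leads to the Weierstrass form, and we get
\begin{equation}\label{s4}
\frac{9\,(v^2-2v+2)}{(v^2-v+1)^2}=\frac{23}{3}-
\wp\left(\sqrt{\frac{k}{11}}\,(x-c\,t-\theta_0);\,
\frac{1684}{3},-\frac{76276}{27}\right),
\end{equation}
with $\theta_0$ a constant. This is again a quartic equation for $v$, which
completes the proof of the classification. For $a>0$ and $0<c<1$ it gives
real waves. They are singular, since (\ref{p4}) has no real root.

\subsection{Solitary waves and kinks ($n\geq3$)}
Consider an explicit real wave with $W\to b\neq0$ as $\theta\to\infty$. Then
$b$ is a multiple root of $P$, which excludes (ii). The right hand sides of
(\ref{e3}) and (\ref{e4}) have simple roots, so in (iv) and (v) the function
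$\varphi$ is doubly periodic and has no limit along a line. In (iii) we must
have $P=(z^2-b^2)^2(z^2+2b^2)$. The wave then has no turning point, and if it
is bounded it is the known kink \cite{anco}. Therefore, \emph{for $n\geq3$ no
solitary wave on a nonzero background is explicit, and kinks are explicit
only for $n=4$}.

\subsection{Waves algebraic in elliptic functions ($n=3,4$)}
The situation changes if we may solve arbitrary algebraic equations. For
$n=3,4$, let $\mathcal U$ be the open set of real $(A,B,E)$ such that $P$ has
$n$ simple real roots. These are the values for which (\ref{ode}) has a real
smooth periodic solution. We will prove that \emph{for a dense subset of
$\mathcal U$ this solution is an algebraic function of a Weierstrass
function}.

The set $\mathcal U$ is connected. Indeed, $P'$ must have $n-1$ real zeros,
which means $B<B_3(A)$ for $n=3$, and $A<0$, $|B|<B_4(A)$ for $n=4$, with
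$B_3$ and $B_4>0$ continuous. Then $E$ ranges over an interval. By Rolle's
theorem the other two roots of $P$ are not real, and $X$ has genus two.

Denote the real roots by $z_0<z_1<z_2<z_3$, with $z_0=-\infty$ for $n=3$.
They divide $\mathbb R\cup\{\infty\}$ into four arcs, whose preimages are
closed cycles on $X$. Each half plane contains one root of $P$, so its
preimage is a disc. Every homology class is then carried by the preimages of
the arcs, and it is odd under $y\to-y$. Hence the four cycles are a basis of
$H_1(X,\mathbb Q)$. Writing $I(\alpha,\beta)=\int_\alpha^\beta|P|^{-1/2}dz$,
the periods of $\omega$ on them are $2T_1$, $2iT_2$, $2T_3$, $2iT_4$, where
\begin{gather*}
T_1=I(z_1,z_2),\qquad T_2=I(z_2,z_3),\\
T_3=I(z_3,\infty)-I(-\infty,z_0),\qquad T_4=I(z_0,z_1).
\end{gather*}
(For $n=4$ the minus sign comes from $y\sim z^3$.) If $r_1=T_3/T_1$ and
$r_2=T_4/T_2$ are rational, then $\Lambda$ is a lattice, and
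$\wp(s-s_*;\Lambda)$ is a rational function of $W$, as in section \ref{red}.
So it suffices to show that $dr_1\wedge dr_2$ does not vanish identically. By
analyticity, $(r_1,r_2)$ is then an open map on a dense open subset of
$\mathcal U$.

First, $r_2$ is not identically one. Otherwise $\oint dz/y$ would vanish on a
nonzero homology class, also after continuation to complex parameters. Then
\[
\frac{\partial}{\partial E}\oint\frac{z\,dz}{y}=
\frac{\partial}{\partial B}\oint\frac{dz}{y}=0 .
\]
When $E\to\infty$ along a ray, scaling gives
$\oint z\,dz/y=O(|E|^{2/(n+2)-1/2})\to0$. Both holomorphic differentials of
$X$ would have zero period on that class, which is impossible.

Next we let $z_1$ and $z_2$ merge. Write
\[
P=\epsilon+(z-b)^2h(z),\qquad h(z)=A+\sum_{j=0}^n(j+1)\,b^jz^{n-j},
\qquad h(b)<0 .
\]
Then $(A,b,\epsilon)$ are local coordinates, and small $\epsilon>0$ gives
points of $\mathcal U$. The roots of $h$ are simple, because $h$ is
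increasing ($n=3$) or convex ($n=4$) on the real line and $h(b)<0$. So $T_1$
and $T_3$ are analytic across $\epsilon=0$, where $T_1=\pi/\sqrt{-h(b)}$.

On the connected surface $\epsilon=0$, $h(b)<0$, the ratio $r_1$ is not
constant. For $b=0$ it equals $1/3$ if $n=3$, and $0$ if $n=4$. For $b=1$ we
have $h=h_0-\delta$, where $\delta=-h(1)$ and $h_0$ is a polynomial in $z-1$
with positive coefficients and no constant term. The substitution
$h_0=\delta\tau$ gives
\[
\sqrt\delta\;I(z_3,\infty)=\int_1^\infty\frac{h_0}{(z-1)\,h_0'}\,
\frac{d\tau}{\tau\sqrt{\tau-1}}\;\longrightarrow\;\pi\qquad(\delta\to0),
\]
since the first factor lies in $(0,1]$ and tends to one. As $I(-\infty,z_0)$
stays bounded, $r_1\to1$.

We can therefore use $r_1$, $\epsilon$ and one of $A$, $b$ as coordinates
near some point of this surface. If $dr_1\wedge dr_2$ vanished identically,
$r_2$ would be independent of $\epsilon$ there. But $T_2$ and $T_4$ are both
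asymptotic to $\log(1/\epsilon)/(2\sqrt{-h(b)})$ as $\epsilon\to0$. Then
$r_2$ would be identically one, and this contradiction proves the claim.

In particular, infinitely many of these waves are inequivalent under the
scaling (\ref{sc}) and lie outside the cases (i)--(v). By the classification,
their algebraic equations cannot be solved by radicals.

\section{Conclusions}
We have found all the explicit travelling waves of the generalized BBM
equation with integer exponent. They are those of \cite{eknn}, together with
the family (\ref{u3})--(\ref{e3}) for $n=3$ and the family (\ref{u4}),
(\ref{s4}) for $n=4$. In particular, for $n\geq5$ no ansatz built from
meromorphic functions, radicals and quadratures can give a nonconstant wave
unless $C=D=0$. For $n=3,4$, the real periodic solutions of (\ref{fu}) that
are algebraic in elliptic functions occur for a dense set of parameters. We
have not decided whether waves of this last kind, not expressible by
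radicals, exist for $n\geq5$.

\section*{Appendix: Monodromy groups}
Consider a multivalued analytic function with at most countably many singular
points. Its monodromy group consists of the permutations of its germs at a
regular point produced by loops that avoid the singular points. Khovanskii
proved that the class of such functions with solvable monodromy group is
stable under composition, differentiation, integration and substitution into
meromorphic functions of several variables (\cite{khov}; see also Theorem 6
of \cite{khov2}). Hence it contains all the explicit functions.

The monodromy group of the inverse of a rational function of degree $d$ is a
transitive group on $d$ points. It is primitive if and only if the function
is not a composition of rational functions of lower degree \cite{ritt}.

By a theorem of Galois, a solvable primitive group has prime power degree
$d=p^r$, and it acts as a group of affine maps of $\mathbb F_p^r$ containing
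the translations \cite{dm}. We use the following facts about such a group.
\begin{enumerate}
\item The fixed points of an element, if there are any, form an affine
subspace. Their number is therefore a power of $p$.
\item If an element other than the identity fixes more than $d/3$ points,
then $p=2$ and it fixes a hyperplane, that is, $d/2$ points. It is a
transvection, and so it has order two.
\item The solvable primitive groups of degree eight are ${\rm AGL}(1,8)$ and
${\rm A\Gamma L}(1,8)$, of orders $56$ and $168$ \cite{dm}. Their only Sylow
2-subgroup is the translation group, so they have no element of order four.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{benjamin} T.B. Benjamin, J.L. Bona, J.J. Mahony, Model equations for
long waves in nonlinear dispersive systems, Philos. Trans. R. Soc. London A
272 (1972) 47.

\bibitem{wazwaz} A.M. Wazwaz, New travelling wave solutions of different
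physical structures to generalized BBM equation, Phys. Lett. A 355 (2006)
358.

\bibitem{nickel} J. Nickel, Elliptic solutions to a generalized BBM equation,
arXiv:nlin/0607052.

\bibitem{eknn} P.G. Est\'evez, \c{S}. Kuru, J. Negro, L.M. Nieto, Travelling
wave solutions of the generalized Benjamin-Bona-Mahony equation,
arXiv:0707.0760.

\bibitem{liu} X. Liu, L. Tian, Y. Wu, Exact solutions of the generalized
Benjamin-Bona-Mahony equation, Math. Probl. Eng. (2010) 796398.

\bibitem{belobo} D. Belobo Belobo, T. Das, Solitary and Jacobi elliptic wave
solutions of the generalized Benjamin-Bona-Mahony equation, arXiv:1701.08850.

\bibitem{salas} A.H. Salas, L.J. Martinez, D.L. Ocampo, New solutions for the
generalized BBM equation in terms of Jacobi and Weierstrass elliptic
functions, Abstr. Appl. Anal. (2021) 5513266.

\bibitem{anco} S.C. Anco, H. Nayeri, E. Recio, Travelling wave solutions on a
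non-zero background for the generalized Korteweg-de Vries equation,
arXiv:2004.08304.

\bibitem{enolski} V.Z. Enolski, E. Hackmann, V. Kagramanova, J. Kunz,
C. L\"ammerzahl, Inversion of hyperelliptic integrals of arbitrary genus with
application to particle motion in General Relativity, arXiv:1011.6459.

\bibitem{npt} M.P. Noordman, M. van der Put, J. Top, Autonomous first order
differential equations, arXiv:1904.08152.

\bibitem{krs} P. Kumbhakar, U. Roy, V.R. Srinivasan, A classification of
first order differential equations, arXiv:2302.07083.

\bibitem{pillai} U. Pillai, Nonlinear springs with orbits in radicals: a
solvability criterion, arXiv:2610.37730.

\bibitem{bolza} O. Bolza, Ueber die Reduction hyperelliptischer Integrale
erster Ordnung und erster Gattung auf elliptische durch eine Transformation
vierten Grades, Math. Ann. 28 (1887) 447.

\bibitem{khov} A. Khovanskii, Topological Galois Theory, Springer,
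Heidelberg, 2014.

\bibitem{ritt} J.F. Ritt, On algebraic functions which can be expressed in
terms of radicals, Trans. Amer. Math. Soc. 24 (1922) 21.

\bibitem{dm} J.D. Dixon, B. Mortimer, Permutation Groups, Springer, New York,
1996.

\bibitem{khov2} A. Khovanskii, One dimensional topological Galois theory,
arXiv:1904.03341.

\end{thebibliography}

\end{document}
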